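\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathscr{E}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}

\title[Multi-EGS groups via linear algebra]{The profinite completion of multi-EGS groups via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thillaisundaram and Uria-Albizuri described the profinite completions of the branch multi-EGS groups and listed those with the congruence subgroup property. Their statement is false for two families of groups. We give a short, self-contained proof of a corrected statement, which covers every branch multi-EGS group. One of the two corrections had been announced; the other appears to be new.
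\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $T$ be the $p$-adic tree. A subgroup $G$ of $\Aut(T)$ has the \emph{congruence subgroup property} if each of its finite-index subgroups contains a level stabiliser $\St_G(n)$. In that case the profinite completion $\widehat G$ is the closure of $G$ in $\Aut(T)$. The property holds for the Grigorchuk--Gupta--Sidki (GGS-)groups with non-constant defining vector \cite{FGU} and for the multi-GGS groups with several directed generators \cite{GU}. Pervova \cite{Per} found the first finitely generated branch groups for which it fails. All these groups belong to the class of multi-EGS groups, introduced by Klopsch and Thillaisundaram \cite{KT18}, and the question was studied for the whole class by Thillaisundaram and Uria-Albizuri \cite{TU}.

A multi-EGS group $G$ is generated by a rooted automorphism $a$ of order $p$ and by groups $B_j$, for $j\in\F$, of automorphisms directed along the paths $jjj\cdots$. Each $B_j$ is parametrised by a subspace $E_j\le\F^{\,p-1}$ of defining vectors; see Section~2. We write
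\[
V=\sum_j E_j\neq0,\qquad r=\sum_j\dim E_j,\qquad \one=(1,\dots,1).
\]
Thus $r$ is the number of directed generators, and their defining vectors are linearly independent exactly when $r=\dim V$. With $\psi_n$ the map sending an element of $\St_G(n)$ to its $p^n$ sections at level $n$, put
\[
K_n=\psi_n^{-1}(G'\times\cdots\times G'),\qquad
M_n=\psi_n^{-1}(\gamma_3(G)\times\cdots\times\gamma_3(G)).
\]

Let $\E^*$ be the class of multi-EGS groups such that $V$ is a $2$-dimensional space of symmetric vectors containing $\one$, and $\dim E_j\le1$ for every $j$. We prove the following.

\begin{theorem}\label{main}
Let $G$ be a multi-EGS group.

\textup{(A)} Assume that $G$ is regular branch over $G'$ and that $G\notin\E^*$.
\begin{enumerate}
\item[(A.1)] The congruence subgroup property holds for $G$ if and only if the $r$ defining vectors are linearly independent.
\item[(A.2)] We have $\widehat G=\varprojlim G/K_n$.
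\end{enumerate}

\textup{(B)} Assume that $G\in\E^*$. Then $G$ is regular branch over $G'$, and:
\begin{enumerate}
\item[(B.1)] The congruence subgroup property fails for $G$.
\item[(B.2)] We have $\widehat G=\varprojlim G/M_n$, and the natural map $\widehat G\to\varprojlim G/K_n$ is not injective.
\end{enumerate}

\textup{(C)} Assume that $G$ is regular branch over $\gamma_3(G)$ but not over $G'$. Then $\widehat G=\varprojlim G/M_n$. The congruence subgroup property holds, so that $\widehat G$ is the closure of $G$ in $\Aut(T)$, if and only if $r\le2$.
\end{theorem}

This differs from \cite[Thm.~1.1]{TU} in two places, and both changes are necessary.

First, part (C) is stated in \cite{TU} without the condition $r\le2$. This correction is not ours. It is announced in \cite[Prop.~3.8 and 3.9]{KT25}, where the proof is deferred to a correction of \cite{TU} that we have not seen.

Secondly, both \cite{TU} and \cite{KT25} use a smaller class $\E$ in place of $\E^*$. It consists of the groups with exactly two directed generators, on different paths, whose defining vectors can be scaled to non-zero symmetric $\{0,1\}$-vectors with sum $\one$. For $p\ge5$, the defining vectors $\one$ and $(1,0,\dots,0,1)$ on two different paths give a group in $\E^*\setminus\E$. It is a counterexample to (A.1) and (A.2) as stated in \cite{TU}, and also to \cite[Prop.~3.8]{KT25}; see Example~\ref{example}. We know of no earlier mention of this second correction.

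Since $\E\subseteq\E^*$, Theorem~\ref{main} proves the original part (B) in full, the original part (A) for $G\notin\E^*$, and the original part (C) for $r\le2$. In all remaining cases it disproves the original statement.

The argument also recovers \cite[Cor.~1.2]{TU}, and the part of \cite[Thm.~1.3]{TU} that is needed to interpret the hypotheses above.

\begin{corollary}\label{ji}
A multi-EGS group with $V\ne\langle\one\rangle$ is just infinite.
\end{corollary}

\begin{theorem}\label{constant}
A multi-EGS group with $V=\langle\one\rangle$ is not regular branch over any subgroup.
\end{theorem}

The proof in \cite{TU} rests on earlier results for GGS- and multi-GGS groups, on a long case analysis of the entries of the defining vectors, and on an induction over word length for normal closures. The proof below uses no earlier result on these groups. A centraliser argument shows that $G$ is regular branch over $\gamma_3(G)$. After that we work in the vector space $G'/\gamma_3(G)$, where a single bilinear equation, solved in Lemma~\ref{linear}, decides both whether $G$ is regular branch over $G'$ and whether $G$ is exceptional.

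Several ingredients are borrowed, although we prove them again. The free product, its length function and the abelianisation in Section~2 come from \cite{KT18}. The statements of Propositions~\ref{gamma3} and~\ref{derived} are in \cite{TU} and go back to \cite{FZ,KT18}. Proposition~\ref{normal} extends \cite[Thm.~5.1]{TU}, and its proof ends with Grigorchuk's double commutator argument \cite{Gri}. The bound in Lemma~\ref{shift} corresponds to \cite[Prop.~6]{GU}, and its proof is related to the circulant matrices of \cite{FZ}. Pushing a coset down the tree to disprove the congruence subgroup property is Pervova's idea \cite{Per}, used also in \cite{TU}. The map that this induces on a quotient of the branching subgroup appears, in general form, in \cite{BSZ}. Section~6 is modelled on the virtually abelian quotient studied in \cite{FGU}.

\medskip
\emph{Organisation.} Section~2 fixes notation and computes the abelianisation. Section~3 treats the branching subgroups, the class $\E^*$ and normal subgroups. The congruence subgroup property is settled in Section~4 and the profinite completion in Section~5. Section~6, which depends only on Section~2, contains the proof of Theorem~\ref{constant}.

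\section{Background material}

\subsection{Subgroups of $\Aut(T)$}
The vertices of $T$ are the words over the alphabet $X=\F$. Automorphisms act on the right, and $[g,h]=g^{-1}g^h$ with $g^h=h^{-1}gh$. The section of $g$ at a vertex $u$ is denoted by $g_u$, so that $(gh)_u=g_uh_{u^g}$.

We write $u*g$ for the automorphism that acts as $g$ on the subtree at $u$ and trivially elsewhere. Then $(u*g)^h=u^h*g^{h_u}$. For $H\le\Aut(T)$, let $X^n*H$ be the direct product of the groups $u*H$ with $u\in X^n$. A spherically transitive group $G$ that contains the sections of its elements is \emph{regular branch} over a finite-index subgroup $K$ if $X*K\le K$.

\subsection{Multi-EGS groups}
We regard a vector in $\F^{\,p-1}$ as a function $e\colon X\to\F$ with $e(0)=0$. It is \emph{symmetric} if $e(-t)=e(t)$ for all $t$, and \emph{constant} if it lies in $\langle\one\rangle$. A \emph{symmetric line} is a subspace spanned by one non-zero symmetric vector.

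Let $a$ be the rooted automorphism $x\mapsto x+1$. For $j\in X$ and $e\in E_j$, define $v\in\St_{\Aut(T)}(1)$ recursively by
\begin{equation}\label{rec}
v_j=v,\qquad v_x=a^{e(x-j)}\quad(x\ne j).
\end{equation}
These automorphisms form a group $B_j\cong E_j$, and $G=\langle a,B_j\mid j\in X\rangle$. This is the standard form of \cite{TU}, with each family indexed by the letter of its path. We always take $G$ in this form, since conjugation in $\Aut(T)$ affects neither $\widehat G$ nor the congruence subgroup property. We abbreviate
\[
S=\St_G(1),\qquad M=\gamma_3(G),\qquad W=\bigoplus_jE_j .
\]

Let $\Gamma$ be the free product of $\langle a\rangle$ and the groups $B_j$, and let $B\le\Gamma$ be the free product of the $B_j$ alone. The rule \eqref{rec} defines a homomorphism $\Gamma\to\Gamma\wr\langle a\rangle$. Hence elements of $\Gamma$ have sections in $\Gamma$, compatibly with the natural map $\Gamma\to G$. We use the same letters for elements of $\Gamma$ and for their images in $G$.

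Let $(\alpha,\omega)\colon\Gamma\to\F\oplus W$ be the abelianisation map, where $\alpha$ is the exponent sum of $a$. Write $e_w\in V$ for the sum of the components of $w\in W$, and $e_g=e_{\omega(g)}$ for $g\in\Gamma$. The subgroup $\Delta=\ker\alpha$ is the preimage of $S$.

For $x\in X$, let $v\mapsto v^{(x)}$ be the homomorphism $B\to\Delta$ that sends $v\in B_j$ to $v^{a^{x-j}}$. The element $v^{(x)}$ has section $v$ at $x$ and section $a^{e_v(y-x)}$ at each $y\ne x$. Also $(v^{(x)})^a=v^{(x+1)}$ and $v^{(x)}\equiv v$ modulo $\Gamma'$. The elements $v^{(x)}$ generate $\Delta$, and checking on them gives
\begin{equation}\label{sums}
\omega(s)=\sum_x\omega(s_x),\qquad \alpha(s_y)=\sum_xe_{s_x}(y-x)\qquad(s\in\Delta,\ y\in X).
\end{equation}
The group $\Delta'$ is the normal closure in $\Delta$ of the following commutators, where $v,w\in B$ and $x\ne y$:
\begin{equation}\label{comm}
\begin{aligned}
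[v^{(x)},w^{(x)}]&=x*[v,w],\\
[v^{(x)},w^{(y)}]&=\big(x*[v,a^{e_w(x-y)}]\big)\big(y*[a^{e_v(y-x)},w]\big).
\end{aligned}
\end{equation}
These are equations in $G$; in $\Gamma$ they describe the first-level sections.

The next lemma lets us pass homomorphisms from $\Gamma$ to $G$.

\begin{lemma}\label{descent}
Let $L\le\Gamma$ contain every $s\in\Delta$ whose first-level sections all lie in $L$. Then $L$ contains the kernel of $\Gamma\to G$.
\end{lemma}

\begin{proof}
Put $\mathcal N=\langle a\rangle\cup\bigcup_jB_j$. Let $|g|$ be the least number of letters from $\bigcup_jB_j$ in a word over $\mathcal N$ representing $g$. If $|g|\le1$, then all sections of $g$ below the root lie in $\mathcal N$. If $|g|=2$, then each first-level section either has length at most $1$, or equals $vw$ with $v\in B_j$, $w\in B_k$ and $j\ne k$. The first-level sections of such a product have length at most $1$. Cutting a word into blocks of length at most $2$, we get $|g_u|\le\lceil|g|/2\rceil$ for all $g\in\Gamma$ and $u\in X^2$. So all sufficiently deep sections of any $g$ lie in $\mathcal N$.

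If $g$ is in the kernel, then so are all its sections. They therefore lie in $\Delta$, and the deep ones are trivial because $\mathcal N$ meets the kernel trivially. Working upwards level by level gives $g\in L$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The maps $\alpha$ and $\omega$ descend to $G$, and $G/G'\cong\F\oplus W$.
\item[(ii)] We have $\Delta'=\{s\in\Delta\mid \omega(s_x)=0\text{ for all }x\}$ and $S'=G\cap(X*G')$.
\item[(iii)] For each $x\in X$, the homomorphism $s\mapsto s_x$ maps $S$ onto $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{sums}, Lemma~\ref{descent} applies to $L=\Gamma'$.

(ii) The group $\Delta/\Delta'$ is generated by $p$ images of $B/B'\cong W$, so its order is at most $|W|^p$. The homomorphism $s\mapsto(\omega(s_x))_x$ maps $\Delta$ onto $W^X$, so its kernel is $\Delta'$. By (i) the same argument applies to $S$, and clearly $S'\le X*G'$.

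(iii) The sections at $x$ of the elements $v^{(y)}$ include all of $B$ and a non-trivial power of $a$.
\end{proof}

We use three consequences of (iii) without further comment. The group $G$ is spherically transitive. If $U\trianglelefteq S$, then $U_x=\{u_x\mid u\in U\}$ is normal in $G$. If $N\trianglelefteq G$, then $\{g\in G\mid x*g\in N\}$ is a normal subgroup of $G$ that does not depend on $x$.

By (i) the group $G/M$ is finite. Hence $K_n=G\cap(X^n*G')$ and $M_n=G\cap(X^n*M)$ are normal subgroups of finite index in $G$. By (ii) we have $K_1=S'$.

\section{Properties of multi-EGS groups}

In Sections 3--5 we assume that $V\ne\langle\one\rangle$. By Theorem~\ref{constant}, this holds in all three parts of Theorem~\ref{main}. We fix $b\in\bigcup_jB_j$ with $e_b$ non-constant.

\subsection{Branching subgroups}

\begin{proposition}\label{gamma3}
We have $\gamma_3(S)=X*M$. In particular, $G$ is regular branch over $M$, and $M_n=X^n*M$.
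\end{proposition}

\begin{proof}
Clearly $\gamma_3(S)\le X*M$. Consider the normal subgroups
\[
R=\{g\in G\mid 0*g\in\gamma_3(S)\},\qquad C=\{g\in G\mid[G',g]\le R\}
\]
of $G$. It suffices to show that $C=G$, for then $M\le R$.

Choose $t$ with $e_b(-t)\ne0$. Let $U\trianglelefteq S$ consist of the elements of $S'$ whose first-level sections are trivial outside $\{0,t\}$. By \eqref{comm}, the normal subgroup $U_0$ contains $[v,w]$ and $[v,a^{e_b(-t)}]$ for all $v,w\in B$. Thus $U_0=G'$. Suppose that $s\in S$ and $s_t\in C$. For $u\in U$ we have
\[
\big(0*[u_0,s_0]\big)\big(t*[u_t,s_t]\big)=[u,s]\in\gamma_3(S).
\]
The second factor lies in $\gamma_3(S)$, hence so does the first. Therefore $s_0\in C$.

Conjugating by powers of $a$, we see that $s_{x+t}\in C$ implies $s_x\in C$ for every $x$. As $t$ generates $X$, the $p$ homomorphisms $S\to G/C$ given by $s\mapsto s_xC$ have a common kernel $Z$, which is normalised by $a$.

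Suppose that $a\notin C$. Then $b^{(0)}\notin Z$, as its section at $-t$ generates $\langle a\rangle$. Both $b^{(0)}$ and its conjugate $b^{(1)}=(b^{(0)})^a$ have their section at $2$ in $\langle a\rangle$. They therefore generate the same subgroup of order $p$ in $S/Z$. This subgroup is normalised by $a$, hence centralised by $a$, and so $b^{(0)}\equiv b^{(1)}$ modulo $Z$. Comparing sections gives $e_b(x)=e_b(x-1)$ for $x=2,\dots,p-1$, contrary to the choice of $b$.

So $a\in C$. For each $v\in B$, the section of $v^{(0)}$ at $1$ now lies in $C$, and hence so does its section $v$ at $0$. Thus $C=G$.
\end{proof}

Let $D=G'/M$, viewed as an $\F$-vector space, and write $\langle g,h\rangle\in D$ for the class of $[g,h]$. This is an alternating bilinear map on $G/G'=\F\oplus W$. The space $D$ is spanned by the elements $\langle v,a\rangle$ and $\langle v,w\rangle$ with $v,w\in W$. Applying linear forms on $D$ to \eqref{comm} will twice lead to the following equation.

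\begin{lemma}\label{linear}
Let $\lambda\ne0$ be a linear form and $\beta$ an alternating bilinear form on $W$ such that
\begin{equation}\label{key}
\beta(v,w)=\lambda(v)\,e_w(-t)-\lambda(w)\,e_v(t)\qquad(v,w\in W,\ t\ne0).
\end{equation}
Then there are a symmetric vector $f$ and a linear form $\kappa$ on $W$, with $\kappa=0$ if $\beta=0$, such that
\begin{equation}\label{solution}
e_v=\lambda(v)f+\kappa(v)\one,\qquad\beta(v,w)=\lambda(v)\kappa(w)-\lambda(w)\kappa(v)
\end{equation}
for all $v,w\in W$. Conversely, \eqref{solution} with $f$ symmetric implies \eqref{key}.
\end{lemma}

\begin{proof}
Fix $w_0$ with $\lambda(w_0)=1$, and set $f=e_{w_0}$ and $\kappa(v)=\beta(w_0,v)$. Taking $v=w=w_0$ in \eqref{key} shows that $f$ is symmetric. Taking only $w=w_0$ gives the formula for $e_v$. Substituting this formula into the right-hand side of \eqref{key} gives $\lambda(v)\kappa(w)-\lambda(w)\kappa(v)$, which proves the remaining claims.
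\end{proof}

\begin{proposition}\label{derived}
The group $G$ is regular branch over $G'$ if and only if $V$ is not a symmetric line. In that case $S'=X*G'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(ii), being regular branch over $G'$ is equivalent to $S'=X*G'$.

Suppose that $S'\ne X*G'$. By Proposition~\ref{gamma3}, the group $(X*G')/S'$ is a non-zero quotient of the vector space $D^X$. As $a$ has order $p$, this quotient carries a non-zero $a$-invariant linear form. On $D^X$ such a form reads $(d_x)_x\mapsto\sum_x\mu(d_x)$ for a linear form $\mu\ne0$ on $D$. It vanishes on the commutators \eqref{comm}. Hence $\mu\langle v,w\rangle=0$ for all $v,w\in W$, and \eqref{key} holds with $\beta=0$ and $\lambda(v)=\mu\langle v,a\rangle$. Here $\lambda\ne0$ because $\mu\ne0$. By Lemma~\ref{linear}, the space $V$ is a symmetric line.

Conversely, let $V=\langle f\rangle$ be a symmetric line. Define homomorphisms $\varepsilon\colon G\to\F$ and $\theta\colon S\to\F$ by
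\begin{equation}\label{theta}
e_g=\varepsilon(g)f,\qquad\theta(s)=\sum_xx\,\varepsilon(s_x).
\end{equation}
By \eqref{sums} we have $\theta(s^a)=\theta(s)+\varepsilon(s)$. So the restriction of $\theta$ to $G'$ is invariant under conjugation by $G$ and vanishes on $M$. Moreover $\theta([v,a])=\varepsilon(v)$ and $\theta([v,w])=0$ for $v,w\in B$. It follows that
\begin{equation}\label{relation}
\sum_x\theta(s_x)=0\qquad(s\in S').
\end{equation}
Indeed, the left-hand side is a conjugation-invariant homomorphism on $S'$, and it vanishes on the commutators \eqref{comm} because $f$ is symmetric. Since $\theta([b,a])\ne0$, we conclude that $0*[b,a]\notin S'$.
\end{proof}

\subsection{The exceptional class}

\begin{proposition}\label{exceptional}
\begin{enumerate}
\item[(i)] If $G\notin\E^*$, then $S'\le M$.
\item[(ii)] If $G\in\E^*$, then $M$ contains no $K_n$.
\end{enumerate}
\end{proposition}

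\begin{proof}
(i) The class of $[v^{(x)},w^{(y)}]$ in $D$ is $\langle v,w\rangle$. So we must show that $\langle v,w\rangle=0$ for all $v,w\in W$.

\underline{Case 1:} $V$ is a symmetric line. Let $v\in B$ with $e_v=0$. For $w\in B$ and $t\ne0$, formula \eqref{comm} reads $[v^{(0)},w^{(t)}]=0*[v,a^{e_w(-t)}]$. Taking $w=b$ and $e_b(-t)\ne0$, and using $0*M\le S'$, we obtain
\begin{equation}\label{rigid}
0*[v,a]\in S'\qquad\text{whenever }e_v=0.
\end{equation}
Let $z\in D$ be the class of this element. As $0*M\le M$, we get $\langle v,w\rangle=e_w(-t)z$ for all $w$ and all $t\ne0$. Since $e_b$ is not constant, this forces $z=0$. So the radical of the alternating map $\langle\cdot,\cdot\rangle$ on $W$ contains the hyperplane $\{v\mid e_v=0\}$, and the map is zero.

\underline{Case 2:} $V$ is not a symmetric line. By Propositions~\ref{gamma3} and~\ref{derived}, the map $g\mapsto0*g$ induces a linear map $\rho\colon D\to D$. For $g\in G'$, the element $x*g$ is conjugate to $0*g$, so it has the same class in $D$.

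Suppose that $\beta(v,w)=\nu\langle v,w\rangle$ is not identically zero on $W$ for some linear form $\nu$ on $D$. Applying $\nu$ to \eqref{comm} gives \eqref{key} with $\lambda(v)=\nu\rho\langle v,a\rangle$, and $\lambda\ne0$ because $\beta\ne0$. By Lemma~\ref{linear} we have $V\le\langle f,\one\rangle$ with $f$ symmetric. Since $V$ is not a symmetric line, the vectors $f$ and $\one$ form a basis of $V$, and $\beta(v,w)$ is the determinant of $(e_v,e_w)$ in this basis. But $\beta$ vanishes on each $E_j$, because $B_j$ is abelian. Hence $\dim E_j\le1$ for all $j$, and $G\in\E^*$, a contradiction.

(ii) Write $V=\langle f,\one\rangle$ and define $\lambda$, $\kappa$ and $\beta$ by \eqref{solution}, so that \eqref{key} holds. Let $H=\langle\xi,\eta\rangle$ be the non-abelian group of order $p^3$ and exponent $p$. Identify its centre $H'$ with $\F$ by means of the generator $[\xi,\eta]$. As each $B_j$ has order at most $p$, we can define a homomorphism $\Gamma\to H$ by sending $a$ to $\eta$ and a generator $v$ of each $B_j$ to $\xi^{\lambda(v)}\eta^{\kappa(v)}$. It restricts to a homomorphism $\mu\colon\Gamma'\to\F$ that is invariant under conjugation by $\Gamma$ and satisfies
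\[
\mu([v,a])=\lambda(v),\qquad\mu([v^{(x)},w^{(y)}])=\mu([v,w])=\beta(v,w)\qquad(v,w\in B).
\]
We claim that
\begin{equation}\label{additive}
\mu(s)=\sum_x\mu(s_x)\qquad(s\in\Delta').
\end{equation}
Both sides are conjugation-invariant homomorphisms on $\Delta'$, and by \eqref{key} they agree on the commutators \eqref{comm}. This proves the claim.

By Lemma~\ref{basic}(ii) and \eqref{additive}, Lemma~\ref{descent} applies to $L=\ker\mu$. So $\mu$ descends to $G'$, where it vanishes on $M$. By Proposition~\ref{derived} and \eqref{additive}, for $g\in G'$ we have $0*g\in S'$ and $\mu(0*g)=\mu(g)$. Choosing $v$ with $\lambda(v)\ne0$, we get $0^n*[v,a]\in K_n\setminus M$ for every $n$.
\end{proof}

\subsection{Normal subgroups}

\begin{proposition}\label{normal}
Every non-trivial normal subgroup of $G$ contains some $M_n$.
\end{proposition}

\begin{proof}
The normal subgroup $(G')_x$ of $G$ does not depend on $x$, and we first check that it equals $G$. The element $[b^{(0)},a]$ has section $a^{e_b(x-1)-e_b(x)}$ at each $x\ne0,1$, so $a\in(G')_0$. For $v\in B$, the section of $[v^{(0)},a]$ at $0$ lies in $v^{-1}\langle a\rangle$, so $v\in(G')_0$ as well.

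Next we show that $M_1\le\gamma_4(G)$. If $G\notin\E^*$, then $M_1=[S',S]\le[M,G]$ by Propositions~\ref{gamma3} and~\ref{exceptional}. If $G\in\E^*$, then $0*G'\le G'$ by Proposition~\ref{derived}, and so $0*M=[0*G',G']\le G''\le\gamma_4(G)$.

The subgroup $[G',S]$ of $M$ satisfies $[G',S]_0=[G,G]$. By the first paragraph, every element of $G$ is therefore the section at $00$ of an element of $M$ that fixes $00$. Taking commutators of such elements with $00*M\le M$ gives $00*\gamma_4(G)\le M'$. Hence $000*M\le M'$, and $M_3\le M'$ by spherical transitivity.

Finally, let $N\trianglelefteq G$ contain an element $g$ that moves a vertex $u\in X^n$. For $h,k\in u*M$, the element $(h^{-1})^g$ lies in $u^g*M$, so it commutes with $h$ and $k$. Hence $[h,k]=[[g,h],k]\in N$. Thus $u*M'\le N$, and $M_{n+3}\le N$ by spherical transitivity.
\end{proof}

\section{Congruence subgroup property}

\begin{lemma}\label{criterion}
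The congruence subgroup property holds for $G$ if and only if $G\notin\E^*$ and $G'$ contains a level stabiliser.
\end{lemma}

\begin{proof}
Both $G'$ and $M$ have finite index, and $K_n\le\St_G(n)$. So the conditions are necessary, by Proposition~\ref{exceptional}(ii). Conversely, if $G\notin\E^*$ and $\St_G(m)\le G'$, then $\St_G(m+1)\le K_1=S'\le M$. Hence $\St_G(m+1+n)\le M_n$ for all $n$, and Proposition~\ref{normal} applies.
\end{proof}

In particular, this proves Theorem~\ref{main}(B.1).

\begin{lemma}\label{shift}
If $g\in\St_G(\dim V+1)$, then $e_g=0$.
\end{lemma}

\begin{proof}
Let $F$ be the space of all functions $X\to\F$, with the shift $(\tau f)(y)=f(y-1)$. Put $F_k=(\tau-1)^kF$, so that $F_p=0$. The subspaces $V_n=\{e_g\mid g\in\St_G(n)\}$ form a descending chain with $V_1=V$.

Let $g\in\St_G(n+1)$ with $n\ge1$. Then $e_{g_x}\in V_n$ and $\alpha(g_x)=0$ for all $x$. So \eqref{sums} gives $\sum_x\tau^xe_{g_x}=0$ and
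\[
e_g=\sum_xe_{g_x}=\sum_x(1-\tau^x)\,e_{g_x}.
\]
Thus $V_n\le F_k$ implies $V_{n+1}\le F_{k+1}$. If $V_n\ne0$, taking $k$ maximal shows that $V_{n+1}\ne V_n$. The chain therefore reaches $0$ in at most $\dim V$ steps.
\end{proof}

\subsection{Regular branch over $G'$}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(A.1)}]
If the defining vectors are linearly independent, then $e_g=0$ implies $\omega(g)=0$. So $\St_G(r+1)\le G'$ by Lemma~\ref{shift}, and Lemma~\ref{criterion} applies.

Otherwise there is $g\in S$ with $e_g=0$ and $\omega(g)\ne0$. Write $g=vk$ with $v\in B$ and $k\in G'$. Then $e_v=0$, so $0*g=v^{(0)}(0*k)\in S$, and $\omega(0*g)=\omega(g)$ by \eqref{sums}. We may thus repeat the step with $0*g$ in place of $g$. This gives $0^n*g\in\St_G(n)\setminus G'$ for every $n$.
\end{proof}

\subsection{Regular branch over $\gamma_3(G)$ only}
Let $G$ be as in Theorem~\ref{main}(C). By Proposition~\ref{derived}, the space $V$ is a symmetric line, so $\varepsilon$ and $\theta$ are defined by \eqref{theta}. Let $\pi\colon G\to\F$ be the homomorphism with $\pi(a)=0$ and $\pi(v)=j\,\varepsilon(v)$ for $v\in B_j$. It factors through $\omega$ and agrees with $\theta$ on $B$. Put $S_\varepsilon=S\cap\ker\varepsilon$.

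\begin{lemma}\label{position}
\begin{enumerate}
\item[(i)] If $s\in S$ and $s_x\in S_\varepsilon$ for all $x$, then $\pi(s)=\sum_x\theta(s_x)$.
\item[(ii)] If $g\in S_\varepsilon$ and $\theta(g)=\pi(g)$, then $0*g\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g\in S_\varepsilon$ as $g=vk$ with $v\in B$ and $k\in G'$. Then $e_v=0$, so $x*v=v^{(x)}\in S$ for all $x$. Also $\theta(k)=\theta(g)-\pi(g)$.

(i) Decompose each $s_x$ in this way, and let $k_x$ be its factor in $G'$. Then $\prod_x(x*k_x)$ lies in $G\cap(X*G')=S'$. By \eqref{relation} and \eqref{sums}, we get $\sum_x\theta(s_x)=\sum_x\pi(s_x)=\pi(s)$.

(ii) By Proposition~\ref{exceptional}(i), we have $k\equiv[w,a]$ modulo $M$ for some $w\in B$. Then $\varepsilon(w)=\theta(k)=0$. So $0*k\in S$ by \eqref{rigid} and Proposition~\ref{gamma3}.
\end{proof}

\begin{proof}[Proof of the congruence statement in Theorem~\ref{main}\textup{(C)}]
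The space $W$ has a basis indexed by the $r$ letters $j$ with $E_j\ne0$, on which $(\varepsilon,\pi)$ takes the values $(1,j)$. So $(\varepsilon,\pi)$ is injective on $W$ if and only if $r\le2$.

By Lemma~\ref{shift}, the map $\varepsilon$ vanishes on $\St_G(2)$. Hence $\theta$ vanishes on $\St_G(3)$, and $\pi$ vanishes on $\St_G(4)$ by Lemma~\ref{position}(i). If $r\le2$, it follows that $\St_G(4)\le G'$, and Lemma~\ref{criterion} applies.

If $r\ge3$, choose $g\in B$ with $\omega(g)\ne0$ and $\varepsilon(g)=\pi(g)=0$. Then $\theta(g)=0$ too. By Lemma~\ref{position}(ii) we have $0*g\in S$. This element satisfies $\omega(0*g)=\omega(g)$ and $\theta(0*g)=0$, so we may repeat the step. This gives $0^n*g\in\St_G(n)\setminus G'$ for every $n$.
\end{proof}

\section{The profinite completion}

\begin{proof}[Proof of the rest of Theorem~\ref{main}, and of Corollary~\ref{ji}]
The subgroups $M_n$ form a descending chain of normal subgroups of finite index, and by Proposition~\ref{normal} every non-trivial normal subgroup contains one of them. So $G$ is just infinite, and $\widehat G=\varprojlim G/M_n$ in all three parts of the theorem.

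In part (A) we have $X*G'=S'\le M$, by Propositions~\ref{derived} and~\ref{exceptional}(i). Hence $K_{n+1}\le M_n\le K_n$ for all $n$, which gives (A.2).

In part (B) we have $\dim V=2$, so $G$ is regular branch over $G'$ by Proposition~\ref{derived}. By Proposition~\ref{exceptional}(ii), the finite quotient $G/M$ does not factor through any $G/K_n$. So $\widehat G\to\varprojlim G/K_n$ is not injective.
\end{proof}

\begin{example}\label{example}
Let $p\ge5$ and $G=\langle a,v,w\rangle$, where $v\in B_0$ and $w\in B_1$ have defining vectors $\one$ and $(1,0,\dots,0,1)$. These vectors are linearly independent and $G\in\E^*$. So $G$ lacks the congruence subgroup property, and the $K_n$ do not define its profinite completion. The finite quotient responsible is the group $H$ from the proof of Proposition~\ref{exceptional}(ii), with $a\mapsto\eta$, $v\mapsto\eta$ and $w\mapsto\xi$.

In \cite[\S3.2]{TU} the class $\E$ is closed under conjugation in $\Aut(T)$, so we check that $G$ is not conjugate to a member of $\E$. The element $v$ fixes exactly one infinite path. In a group from $\E$, by contrast, every defining vector has a zero among its $p-1$ entries, so every element of $\bigcup_jB_j$ fixes infinitely many paths. Suppose that an element $g$ of such a group fixes a path. By the proof of Lemma~\ref{descent}, some section of $g$ along this path lies in $\langle a\rangle\cup\bigcup_jB_j$. This section fixes a path, so it is not a non-trivial power of $a$. Hence $g$ fixes infinitely many paths.
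\end{example}

\section{The constant defining vector}

\begin{proof}[Proof of Theorem~\ref{constant}]
Let $J=\{j\mid E_j\ne0\}$, and for $j\in J$ let $b_j\in B_j$ have defining vector $\one$. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity. For $k\in J$, let $\Gamma$ act on $\mathbb C$ by affine maps $z\mapsto\ell(g)z+c_k(g)$, where $a$ acts as $z\mapsto\zeta z$ and $b_j$ acts as $z\mapsto\zeta z+\delta_{jk}$. The homomorphism $\ell$ does not depend on $k$, and each $c_k$ satisfies the cocycle rule
\[
c_k(gh)=c_k(g)\ell(h)+c_k(h).
\]
So does $c=\sum_{k\in J}c_k$. We claim that, for $s\in\Delta$ and $y\in X$,
\begin{equation}\label{affine}
\ell(s_y)=\ell(s),\qquad c_k(s)=\sum_x\zeta^{x-k}c_k(s_x),\qquad\sum_xc(s_x)=\frac{\ell(s)-1}{\zeta-1}.
\end{equation}
All three identities hold for the generators $s=b_j^{(x)}$ of $\Delta$, because $c_k(b_j^{(x)})=\zeta^{x-j}\delta_{jk}$. The first compares two homomorphisms, so it holds on $\Delta$. Given the first, the other two compare functions of $s$ that satisfy the cocycle rule, so they hold on $\Delta$ as well.

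By the first two identities, Lemma~\ref{descent} applies to the common kernel of the actions. Hence $\ell$ and $c$ descend to $G$, and $G$ acts on $\mathbb C$ by $z\mapsto\ell(g)z+c(g)$. The kernel of this action has infinite index, since $a^{-1}b_j$ acts as $z\mapsto z+1$.

Now let $g\in G$ with $0*g\in G$, and apply \eqref{affine} to $s=0*g$. The first identity gives $\ell(g)=\ell(s)=1$, and the third gives $c(g)=0$. So $g$ lies in the kernel. Therefore no finite-index subgroup $K$ of $G$ satisfies $0*K\le G$.
\end{proof}

\end{document}
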